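\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\bd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\an}{\operatorname{An}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{A Short Proof of the Positive Mass Theorem for Continuous Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazurowski and Yao used Green's functions to assign a mass to continuous asymptotically flat metrics on $\R^3$ with non-negative scalar curvature in the sense of approximations. They proved that this harmonic mass is well-defined and non-negative, and that it vanishes only for flat metrics. We give a short proof of their theorem. Positivity comes from the concavity of a function of one variable, independence of the pole from Liouville's theorem, and rigidity from the heat equation and Schoenberg's embedding theorem. The proof requires no rate of decay at infinity.
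\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on scalar curvature survive uniform limits of metrics, by work of Gromov \cite{Gromov} and Bamler \cite{Bamler}. One therefore expects the positive mass theorem \cite{SY,Witten} to have a version in which the metric is never differentiated. Mazurowski and Yao \cite{MY} found such a version in dimension three. They consider continuous metrics on $\R^3$ that satisfy $|g_{ij}-\delta_{ij}|=O(|x|^{-\tau})$ with $\tau>\frac12$ and are locally uniform limits of smooth metrics of almost non-negative scalar curvature. From a Green's function and an auxiliary bump function they build the \emph{harmonic mass}, which is recalled in Definition \ref{defn-mass} below.

The purpose of this paper is to give a simpler proof of their main result \cite[Theorem 1]{MY}. The rate $\tau$ plays no role in the argument, so we obtain a slightly stronger statement.

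\begin{theorem}\label{main}
Let $g$ be a continuous metric on $\R^3$ such that $g_{ij}(x)\to\delta_{ij}$ as $|x|\to\infty$. Suppose that $g$ has non-negative scalar curvature in the sense of approximations. Then the limit defining the harmonic mass exists in $[0,\infty]$, and its value $m(g)$ depends neither on the pole of the Green's function nor on the bump function. If $m(g)=0$, then $g$ is flat: some bi-Lipschitz homeomorphism $W\colon\R^3\to\R^3$ is an isometry from $(\R^3,d_g)$ onto $(\R^3,d_{\operatorname{euc}})$.
\end{theorem}

\begin{rem}
For $\tau>\frac12$, a second theorem in \cite{MY} expresses $m(g)$ through the coefficients $g_{ij}$ near infinity, and so identifies it with the ADM mass when that is defined. We neither use nor reprove this formula.
\end{rem}

\subsection{Discussion}
The geometric input here, as in \cite{MY}, is the monotonicity formula of Agostiniani, Mazzieri, and Oronzio \cite{AMO}, which rests on the form of Bochner's identity used by Stern \cite{Stern}. Closely related estimates for Green's functions are due to Munteanu and Wang \cite{MW} and to Colding and Minicozzi \cite{CM}. The idea of integrating this monotonicity until it becomes stable under $C^0$ convergence belongs to Mazurowski and Yao \cite{MYq,MY}.

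Several related results have appeared since \cite{MY}. Burkhardt-Guim \cite{BG2} showed that her $C^0$ mass \cite{BG1} is non-negative for metrics uniformly close to the Euclidean one. Graf and Hafemann \cite{GH} treated Sobolev metrics with distributional scalar curvature. Benatti and Fogagnolo \cite{BF} identified the harmonic mass with the isoperimetric mass for smooth metrics. Fogagnolo, Gatti, and Pluda \cite{FGP} proved an isoperimetric Penrose inequality for continuous metrics, leaving its equality case open. We are not aware of a proof of \cite[Theorem 1]{MY} other than the original one.

That proof spends most of its effort in two places. Independence of the pole is deduced from the coordinate formula, which needs a convergence rate for the Green's function in weighted Sobolev spaces and an explicit linearization of the mass. Rigidity is obtained by constructing harmonic coordinates, classifying the harmonic functions of subquadratic growth, and applying the theory of maps of bounded length distortion. None of these steps is needed below.

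\subsection{Sketch of Proof}
Let $G$ be the Green's function, and put $\rho_y=1/G(\cdot,y)$ and $q=|\grad\rho_y|$. Push the measure $\frac1{2\pi}(q^2-q^3)\,dv_g$ forward by $\rho_y^2$. The curvature hypothesis implies that the result has a concave density $\mu$ with $\mu(0+)=0$. Hence $4\mu(\sigma)-\mu(4\sigma)$ is non-negative and non-decreasing, and the mass is one third of its limit.

Next we regard the mass as a function of the pole $y$. At scale $r$, it is approximated by $r$ times a $C^2$ functional of the rescaled Green's function. Moving the pole changes the rescaled Green's function by $O(r^{-3/4})$, so the quadratic Taylor remainder contributes $O(r^{-1/2})$. The linear term never has to be computed, because it is automatically harmonic in $y$. The mass is thus either identically infinite or a non-negative entire harmonic function, and so it is constant.

If the mass vanishes, then $\mu$ is linear and $|\grad\rho_y|=1$ for every $y$. It follows that $(4\pi t)^{-3/2}e^{-\rho^2/4t}$ solves the heat equation, which makes it a positive semi-definite kernel. By Schoenberg's theorem \cite{Schoenberg}, $\rho_y(x)=|W(x)-W(y)|$ for a map $W$ into a Hilbert space. Differentiating this identity at a single point shows that the Hilbert space has dimension three, and $W$ is the desired isometry.

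The quadratic Taylor estimate, the identities $|\grad\rho_y|=1$ and $\lap_g\rho_y^2=6$, and the plan of varying the pole to reach $\rho_y(x)=|W(x)-W(y)|$ all come from \cite{MY}. What is new here is the Liouville argument and the route to $W$. The latter is close in spirit to the theorem of Carron and Tewodrose \cite{CT} that a space with Euclidean heat kernel is Euclidean. We do not use their theorem, and our $\rho$ is not known in advance to be a distance.

\subsection{Organization}
Section \ref{sec-prelim} contains the definitions and the classical elliptic estimates that we quote. Concavity is proved in Section \ref{sec-mono} and positivity in Section \ref{sec-pos}. Section \ref{sec-indep} treats the dependence on the pole, and Section \ref{sec-rigid} the case of zero mass. The one computation for smooth metrics is carried out in Appendix \ref{app}.

\section{Preliminaries}\label{sec-prelim}

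We write $B_r$ for the Euclidean ball about the origin and $\bd f$ for the coordinate gradient. The gradient $\grad f$ and its length are taken with respect to the metric under discussion. In Sections \ref{sec-prelim}--\ref{sec-rigid}, $g$ satisfies the hypotheses of Theorem \ref{main}, the curvature hypothesis being the following.

\begin{defn}
A continuous metric $g$ on $\R^3$ has \emph{non-negative scalar curvature in the sense of approximations} if, on every ball $B_r$, it is the uniform limit of smooth metrics $g_k$ with $R(g_k)\ge-\eps_k$, where $\eps_k\to0$.
\end{defn}

\subsection{Green's Functions}
The matrix $A=\sqrt{\det g}\,g^{-1}$ is bounded and uniformly elliptic. A function is \emph{$g$-harmonic} if it is a $W^{1,2}_{\loc}$ solution of $\div(A\,\bd f)=0$. We use three classical facts. The constants in the first two depend only on the ellipticity bounds.

\begin{itemize}
\item[(E1)] (De Giorgi--Nash--Moser; see \cite[Chapter 8]{GT}.) A non-negative $g$-harmonic function on $B_{4r}$ satisfies $\sup_{B_r}f\le C_0\inf_{B_r}f$. A uniformly bounded family of solutions, with common ellipticity bounds, is locally equicontinuous and bounded in $W^{1,2}_{\loc}$. In particular, bounded pointwise limits of $g$-harmonic functions are $g$-harmonic, and bounded entire $g$-harmonic functions are constant.

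\item[(E2)] (\cite{LSW,GW}; see also \cite{HK} for the whole space.) There is a symmetric Green's function $G(x,y)$, continuous off the diagonal, with
\[
C^{-1}\le|x-y|\,G(x,y)\le C.
\]
The function $u_y=G(\cdot,y)$ solves $-\div(A\,\bd u_y)=4\pi\delta_y$ and is $g$-harmonic away from $y$. For $\varphi\in C_c^\infty(\R^3)$, the potential $f=\int G(\cdot,z)\varphi(z)\,dz$ is the solution in $\dot H^1(\R^3)$ of $-\div(A\,\bd f)=4\pi\varphi$.

\item[(E3)] (\cite[Theorem 2]{Meyers}, applied on small balls after freezing the coefficients.) If $\div(A\,\bd f)=\div Y$ in a bounded open set $\Omega$ and $E\subset\Omega$ is compact, then
\[
\|\bd f\|_{L^3(E)}\le C\big(\|f\|_{L^\infty(\Omega)}+\|Y\|_{L^3(\Omega)}\big).
\]
Here $C$ depends only on $E$, $\Omega$, the ellipticity bounds, and the modulus of continuity of $A$ on $\Omega$.
\end{itemize}

For fixed $y$, the metrics $x\mapsto g(y+rx)$ converge uniformly on compact subsets of $\R^3-\{0\}$, both as $r\to0$ and as $r\to\infty$. They are therefore equicontinuous on such sets, and (E3) applies to them with a constant independent of $r$.

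Fix a pole $y$ and set
\[
u=u_y,\qquad \rho=\rho_y=1/u,\qquad q=|\grad\rho|=|\grad u|/u^2.
\]
Then $\rho$ is comparable to $|x-y|$, and $q\in L^3_{\loc}(\R^3-\{y\})$. For $\phi\in C_c((0,\infty))$, test the equation for $u$ with $\int_0^u\phi(s^{-2})s^{-4}\,ds$, which has compact support and is constant near $y$. This gives
\begin{equation}\label{flux}
\int\phi(\rho^2)\,q^2\,dv_g=2\pi\int_0^\infty\phi(\sigma)\sqrt\sigma\,d\sigma .
\end{equation}

\subsection{The Harmonic Mass}
Let $\psi\in C_c^\infty((0,1))$ be non-negative and not identically zero. Put
\[
\kappa(s)=\tfrac12\psi\big(\tfrac s2-1\big)-\psi(s-1),\qquad
\theta(r,t)=t^{-3}\kappa\Big(\frac1{rt}\Big),\qquad
c_\psi=2\pi\int_0^1\frac{\psi(s)}{1+s}\,ds.
\]

\begin{defn}[\cite{MY}]\label{defn-mass}
For $r>0$, let
\[
D_y(r)=c_\psi+\int\theta(r,u_y)\,|\grad u_y|^3\,dv_g,\qquad
Q_y(r)=\left[3\pi\int_0^1\frac{\psi(s)}{(1+s)^2}\,ds\right]^{-1}rD_y(r).
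\]
The \emph{harmonic mass} associated to $y$ and $\psi$ is $\lim_{r\to\infty}Q_y(r)$.
\end{defn}

We study it through the signed Radon measure $\mu=\mu_y$ on $(0,\infty)$ defined by
\begin{equation}\label{mu}
2\pi\la\mu,\phi\ra=\int\phi(\rho^2)\,(q^2-q^3)\,dv_g,\qquad\phi\in C_c((0,\infty)).
\end{equation}

\section{Monotonicity}\label{sec-mono}

Fix a pole $y$. This section is devoted to the following form of the monotonicity formula.

\begin{theorem}\label{concave}
The measure $\mu$ has a concave density on $(0,\infty)$, which we also denote by $\mu$.
\end{theorem}

Choose smooth metrics $g_k$ that converge to $g$ uniformly on all of $\R^3$ and satisfy $R(g_k)\ge-1/k$ on $B_k$. To obtain them, use a cutoff function to join an approximating metric on $B_{k+1}$ to a mollification of $g$. A subscript $k$ marks the objects associated to $g_k$ and the pole $y$.

\begin{prop}\label{converge}
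On compact subsets of $\R^3-\{y\}$, we have $u_k\to u$ uniformly and $q_k\to q$ in $L^3$.
\end{prop}

\begin{proof}
Let $f_k$ and $f$ be the potentials of some $\varphi\in C_c^\infty(\R^3)$, as in (E2). Testing the difference of their equations with $f_k-f$ gives
\[
\|\bd(f_k-f)\|_{L^2}\le C\|A_k-A\|_{L^\infty}\|\bd f\|_{L^2}\to0.
\]
Thus $f_k\to f$ in $L^6$. By (E1) and (E2), the kernels $G_k$ are bounded by $C|x-z|^{-1}$ and locally equicontinuous off the diagonal. Every subsequential limit has the same potentials as $G$, so $G_k\to G$ locally uniformly off the diagonal. Finally, the $A_k$ are equicontinuous, and (E3) applied to
\[
\div\big(A_k\,\bd(u_k-u)\big)=\div\big((A-A_k)\,\bd u\big)
\]
gives $\bd u_k\to\bd u$ in $L^3_{\loc}(\R^3-\{y\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave}]
Let $\zeta\in C_c^\infty((0,\infty))$ be non-negative. Proposition \ref{smooth} in the appendix states that
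\[
\int\frac{\zeta(\rho_k^2)}{\rho_k^2}\left(\frac{|\grad q_k|^2}{q_k}+R(g_k)\,q_k\right)dv_{g_k}\le8\int\zeta''(\rho_k^2)\,(q_k^3-q_k^2)\,dv_{g_k}.
\]
By (E2), all the integrands are supported in one compact subset of $\R^3-\{y\}$. Since $R(g_k)\ge-1/k$ there for large $k$, Proposition \ref{converge} yields
\begin{equation}\label{limit}
0\le\limsup_{k\to\infty}\int\frac{\zeta(\rho_k^2)}{\rho_k^2}\,\frac{|\grad q_k|^2}{q_k}\,dv_{g_k}\le-16\pi\la\mu,\zeta''\ra.
\end{equation}
So $\mu''\le0$ as a distribution, and $\mu$ is a concave function.
\end{proof}

\section{Positivity of the Mass}\label{sec-pos}

We keep the pole $y$ fixed and define $N(\sigma)=\frac13\big(4\mu(\sigma)-\mu(4\sigma)\big)$.

\begin{theorem}\label{positive}
We have $\mu(0+)=0$, and $N$ is non-negative and non-decreasing. As $r\to\infty$, the quantity $Q_y(r)$ is non-negative and increases to
\[
m(y):=\sup N\in[0,\infty],
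\]
which does not depend on $\psi$.
\end{theorem}

\begin{proof}
Apply (E3) to the functions $ru(y+rx)$, which are comparable to $|x|^{-1}$. After scaling back, we find
\[
2\pi\int_{r^2}^{4r^2}|\mu|\,d\sigma\le\int_{\{r\le\rho\le2r\}}(q^2+q^3)\,dv_g\le Cr^3 .
\]
So the mean of $|\mu|$ over $[r^2,4r^2]$ tends to zero with $r$. A concave function has a limit in $[-\infty,\infty)$ at $0$, and hence $\mu(0+)=N(0+)=0$. Concavity also gives $N'(\sigma)=\frac43(\mu'(\sigma)-\mu'(4\sigma))\ge0$ almost everywhere. Thus $N$ is non-decreasing and non-negative.

Now let $\phi(\sigma)=\sigma^{-3/2}\kappa(\sqrt\sigma/r)$, so that $\theta(r,u)|\grad u|^3=\phi(\rho^2)q^3$. By \eqref{flux},
\[
\int\phi(\rho^2)q^2\,dv_g=4\pi\int_0^\infty\frac{\kappa(s)}s\,ds=-c_\psi .
\]
Therefore $D_y(r)=-2\pi\la\mu,\phi\ra$. Changing variables,
\[
rD_y(r)=-4\pi\int_0^\infty\frac{\kappa(s)}{s^2}\,\mu(r^2s^2)\,ds=3\pi\int_0^1\frac{\psi(s)}{(1+s)^2}\,N\big(r^2(1+s)^2\big)\,ds.
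\]
In other words, $Q_y(r)$ is an average of $N(r^2(1+s)^2)$ against a fixed probability measure in $s$. The remaining claims follow.
\end{proof}

\section{Independence of the Pole}\label{sec-indep}

In this section we show that the last remaining choice does not matter.

\begin{theorem}\label{pole}
The function $m\colon\R^3\to[0,\infty]$ is constant.
\end{theorem}

We first need a H\"older estimate at large scales with some exponent above $\frac12$. It follows from the compactness method of Avellaneda and Lin \cite{AL}.

\begin{lemma}\label{holder}
There are constants $r_0$ and $C$ such that every bounded $g$-harmonic function $f$ on $B_r$ satisfies
\[
\osc_{B_s}f\le C(s/r)^{3/4}\osc_{B_r}f\qquad\text{for }r_0\le s\le r.
\]
\end{lemma}

\begin{proof}
By the gradient estimate, there is $\lambda\in(0,\frac12)$ such that $\osc_{B_\lambda}h\le\frac12\lambda^{3/4}$ for every Euclidean harmonic function $h\colon B_1\to[0,1]$. It suffices to show that $\osc_{B_{\lambda r}}f\le\lambda^{3/4}\osc_{B_r}f$ for all large $r$, and then to iterate.

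If this fails, rescaling produces $r_j\to\infty$ and solutions $f_j\colon B_1\to[0,1]$ of $\div(A(r_jx)\,\bd f_j)=0$ with $\osc_{B_\lambda}f_j>\lambda^{3/4}$. By (E1), a subsequence converges locally uniformly and weakly in $W^{1,2}_{\loc}$. Since $A(r_jx)\to I$ in $L^2(B_1)$, the limit is a Euclidean harmonic function. This contradicts the choice of $\lambda$.
\end{proof}

\begin{prop}\label{almost}
Fix $s\ge r_0$. For all large $r$, there is a $g$-harmonic function $h_r$ on $B_s$ such that
\[
|Q_y(r)-h_r(y)|\le Cr^{-1/2}\qquad\text{for all }y\in B_s,
\]
where $C$ may depend on $s$ but not on $r$.
\end{prop}

\begin{proof}
Set $g_r(x)=g(rx)$ and $U_y(x)=rG(rx,y)$. By (E2), there are fixed closed annuli $\an\subset\operatorname{int}\an'$ about the origin with the following property. For large $r$ and all $y\in B_s$, the set $\{\frac14\le U_y\le1\}$ lies in $\an$, and $U_y$ is $g_r$-harmonic near $\an'$ and bounded there independently of $r$ and $y$. The function $\theta(1,\cdot)$ is smooth and supported in $(\frac14,1)$. A change of variables therefore gives
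\[
D_y(r)=\mathcal D_r(U_y),\qquad\text{where}\quad\mathcal D_r(f)=c_\psi+\int_{\an}\theta(1,f)\,|\grad^{g_r}f|^3\,dv_{g_r}.
\]

Let $\|f\|=\|f\|_{C^0(\an)}+\|\bd f\|_{L^3(\an)}$. By (E3), $\|U_0\|\le C$. The integrand of $\mathcal D_r$ is a $C^2$ function of $(f,\bd f)$. Its second derivatives in $(f,f)$, $(f,\bd f)$, and $(\bd f,\bd f)$ are bounded by $C|\bd f|^3$, $C|\bd f|^2$, and $C|\bd f|$ respectively. By Taylor's theorem and H\"older's inequality, there is a bounded linear functional $L_r$ such that
\[
|\mathcal D_r(U_0+f)-\mathcal D_r(U_0)-L_r(f)|\le C\|f\|^2\qquad\text{whenever }\|f\|\le1,
\]
with $C$ independent of $r$.

Let $c$ be half the inner radius of $\an'$. For $x\in\an'$, the function $y\mapsto U_y(x)$ is $g$-harmonic on $B_{cr}$ by the symmetry of $G$, and it is bounded there independently of $x$ and $r$. Lemma \ref{holder} gives $|U_y-U_0|\le Cr^{-3/4}$ on $\an'$ for $y\in B_s$. Then (E3) gives $\|U_y-U_0\|\le Cr^{-3/4}$. Consequently
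\[
rD_y(r)=rD_0(r)+rL_r(U_y)-rL_r(U_0)+O(r^{-1/2}),
\]
uniformly for $y\in B_s$.

It remains to see that $y\mapsto L_r(U_y)$ is $g$-harmonic. By (E3), $L_r$ is bounded in the supremum norm on the subspace of $C^0(\an')$ formed by the functions that are $g_r$-harmonic in the interior. By the Hahn--Banach and Riesz theorems, there is a finite signed measure $\nu_r$ such that
\[
L_r(U_y)=\int_{\an'}G(rx,y)\,d\nu_r(x)\qquad\text{for all }y\in B_s.
\]
The right side is a uniform limit of Riemann sums, each of which is $g$-harmonic in $y\in B_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pole}]
Let $\eps_r=Cr^{-1/2}$ be the error in Proposition \ref{almost}. Since $Q_y(r)\ge0$, the function $h_r+\eps_r$ is non-negative on $B_s$. Harnack's inequality gives
\[
Q_y(r)\le C_0\big(Q_z(r)+2\eps_r\big)\qquad\text{for }y,z\in B_{s/4}.
\]
Let $r\to\infty$ and then $s\to\infty$ to get $m(y)\le C_0\,m(z)$ for all $y,z\in\R^3$. So either $m\equiv\infty$ or $m$ is bounded. In the second case, the functions $h_r$ are uniformly bounded on $B_s$ and converge pointwise to $m$. By (E1), $m$ is a bounded entire $g$-harmonic function, and it is constant.
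\end{proof}

\section{Rigidity}\label{sec-rigid}

Theorems \ref{positive} and \ref{pole} show that $m(g)\in[0,\infty]$ is well-defined. Suppose from now on that $m(g)=0$.

\begin{prop}\label{eikonal}
For every $y$, we have $|\grad\rho_y|=1$ almost everywhere.
\end{prop}

\begin{proof}
By Theorem \ref{positive}, $N\equiv0$. So $\mu(\sigma)/\sigma$ is unchanged when $\sigma$ is replaced by $4\sigma$. It is also non-increasing, because $\mu$ is concave with $\mu(0+)=0$. Hence $\mu$ is linear, and the right side of \eqref{limit} vanishes.

Given a compact set $E\subset\R^3-\{y\}$, take $\zeta=1$ near $\rho^2(E)$ in \eqref{limit}. The functions $q_k$ are locally Lipschitz, with $\grad q_k=0$ almost everywhere on $\{q_k=0\}$, so
\[
\left(\int_E|\grad q_k|\,dv_{g_k}\right)^2\le\int_E\frac{|\grad q_k|^2}{q_k}\,dv_{g_k}\int_Eq_k\,dv_{g_k}\to0 .
\]
Since $q_k\to q$ in $L^3_{\loc}$, the distributional gradient of $q$ vanishes on $\R^3-\{y\}$, and $q$ is a constant. Now \eqref{flux} and \eqref{mu} give $\mu(\sigma)=(1-q)\sqrt\sigma$, which is linear only if $q=1$.
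\end{proof}

Write $\rho(x,y)=\rho_y(x)$, with $\rho(y,y)=0$. This function is symmetric and comparable to $|x-y|$, and each $\rho_y$ is Lipschitz by Proposition \ref{eikonal}. As $g$ is continuous, a Lipschitz function $f$ is $1$-Lipschitz for $d_g$ if and only if $|\grad f|\le1$ almost everywhere. (Mollify $f$ for one direction, and differentiate along straight lines for the other.) In particular,
\begin{equation}\label{upper}
\rho(x,y)\le d_g(x,y).
\end{equation}

\begin{prop}\label{hilbert}
There are a real Hilbert space $\mathcal H$ and a map $W\colon\R^3\to\mathcal H$ such that $|W(x)-W(y)|=\rho(x,y)$ for all $x$ and $y$.
\end{prop}

\begin{proof}
Away from $y$, the chain rule gives $\lap_g\rho_y^2=6u^{-4}|\grad u|^2=6$ weakly. Because $\grad\rho_y^2$ is bounded near $y$, cutting off near $y$ shows that this holds on all of $\R^3$. We also have $|\grad\rho_y^2|^2=4\rho_y^2$. Hence the function
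\[
p_t^y=(4\pi t)^{-3/2}e^{-\rho_y^2/4t}
\]
satisfies, in the weak sense,
\[
\lap_gp_t^y=\left(\frac{\rho_y^2}{4t^2}-\frac3{2t}\right)p_t^y=\bd_tp_t^y .
\]
By \eqref{flux} with $q=1$, the push-forward of $dv_g$ by $\rho_y^2$ is the same as in Euclidean space. So $p^y_t\,dv_g$ is a probability measure that concentrates at $y$ as $t\to0$.

These functions and their first derivatives have Gaussian decay, so we may integrate by parts to find
\[
\frac d{ds}\int p_s^y\,p_{2t-s}^z\,dv_g=\int\Big(-\la\grad p_s^y,\grad p_{2t-s}^z\ra+\la\grad p_s^y,\grad p_{2t-s}^z\ra\Big)\,dv_g=0
\]
for $0<s<2t$. Comparing $s=t$ with $s\to0$ gives
\[
(8\pi t)^{-3/2}e^{-\rho(y,z)^2/8t}=\int p_t^y\,p_t^z\,dv_g .
\]
Thus $e^{-\lambda\rho^2}$ is a positive semi-definite kernel for every $\lambda>0$.

The proposition now follows from Schoenberg's theorem \cite{Schoenberg}, whose short proof we recall. For points $y_i$ and real numbers $c_i$ with $\sum c_i=0$,
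\[
-\sum_{i,j}c_ic_j\,\rho(y_i,y_j)^2=\lim_{\lambda\to0}\frac1\lambda\sum_{i,j}c_ic_j\,e^{-\lambda\rho(y_i,y_j)^2}\ge0.
\]
Taking one of the points to be the origin, we see that $\frac12\big(\rho(x,0)^2+\rho(y,0)^2-\rho(x,y)^2\big)$ is a positive semi-definite kernel. It therefore equals $\la W(x),W(y)\ra$ for some map $W$ into a Hilbert space, and this map is as required.
\end{proof}

We may assume that $W(0)=0$ and that the image of $W$ spans a dense subspace of $\mathcal H$. The next proposition completes the proof of Theorem \ref{main}.

\begin{prop}
The space $\mathcal H$ has dimension three, and $W$ is a bi-Lipschitz homeomorphism and an isometry from $(\R^3,d_g)$ onto $\mathcal H$.
\end{prop}

\begin{proof}
The map $W$ is a bi-Lipschitz embedding, since $\rho(x,y)$ is comparable to $|x-y|$. Rademacher's theorem holds for Hilbert space targets \cite[Chapter 6]{BL}, so $W$ is differentiable almost everywhere. Fix a countable dense set $S\subset\R^3$. At almost every $x$, the differential
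\[
L=dW_x\colon(\R^3,g(x))\to\mathcal H
\]
exists and $|\grad\rho_y|(x)=1$ for all $y\in S$. Fix such an $x$. By \eqref{upper}, $L$ has norm at most $1$.

Let $y\in S$ and $\xi=W(x)-W(y)$. Differentiating $\rho_y^2=|W-W(y)|^2$ at $x$ gives $\rho_y(x)\grad\rho_y(x)=L^*\xi$. Hence $|L^*\xi|=|\xi|$, and
\[
|\xi-LL^*\xi|^2=|\xi|^2-2|L^*\xi|^2+|LL^*\xi|^2\le|\xi|^2-|L^*\xi|^2=0.
\]
These vectors $\xi$ span a dense subspace of $\mathcal H$, so $LL^*$ is the identity and $\dim\mathcal H\le3$. By invariance of domain, $\dim\mathcal H=3$ and $W$ has open image. The image is also complete, so $W$ is onto. Since the dimensions agree, $LL^*=I$ now says that $dW_x$ is a linear isometry, and this holds for almost every $x$.

Finally, fix $y$ and let $f=d_g(y,\cdot)$, so that $|\grad f|\le1$ almost everywhere. Bi-Lipschitz maps preserve null sets. By the chain rule, the Lipschitz function $f\circ W^{-1}$ on $\mathcal H\cong\R^3$ has Euclidean gradient of length at most $1$ almost everywhere. It is therefore $1$-Lipschitz, which gives $d_g(x,y)\le|W(x)-W(y)|$. The reverse inequality is \eqref{upper}.
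\end{proof}

\appendix

\section{The Inequality for Smooth Metrics}\label{app}

Here $g$ is a smooth metric on $\R^3$ that is uniformly equivalent to the Euclidean metric, and no sign is assumed for its scalar curvature $R$. Define $u$, $\rho$, and $q$ as in Section \ref{sec-prelim}; the identity \eqref{flux} still holds. The following is an integrated form of the monotonicity formula of \cite{AMO}, whose monotone quantity $F(t)$ equals $8\pi(\mu-\sigma\mu')$ at $\sigma=t^2$. We include a proof because we need the error terms.

\begin{prop}\label{smooth}
For every non-negative $\zeta\in C_c^\infty((0,\infty))$,
\[
\int\frac{\zeta(\rho^2)}{\rho^2}\left(\frac{|\grad q|^2}q+Rq\right)dv_g\le8\int\zeta''(\rho^2)\,(q^3-q^2)\,dv_g,
\]
where the integrand on the left is read as zero on $\{q=0\}$.
\end{prop}

\begin{proof}
Let $w=|\grad u|=u^2q$, which is locally Lipschitz away from the pole, and let
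\[
X=u^3\grad(w/u^3)=\grad w-3w\grad u/u.
\]
Where $w>0$, let $n=\grad u/w$ and let $K$ be the Gauss curvature of the level set of $u$. The Bochner formula and the Gauss equation read
\begin{align*}
w\lap w+|\grad w|^2&=|\grad^2u|^2+w^2\Ric(n,n),\\
2w^2\Ric(n,n)&=w^2(R-2K)+2|\grad w|^2-|\grad^2u|^2.
\end{align*}
Together they give Stern's identity $2w\lap w=|\grad^2u|^2+w^2(R-2K)$. The tensor $T=\grad^2u+\frac{w^2}u(g-3n\otimes n)$ satisfies
\[
|T|^2=|\grad^2u|^2-6w\div(w\grad u/u),\qquad T(n,\cdot)=u^2\,dq.
\]
Hence, where $w>0$,
\begin{equation}\label{pointwise}
2\div X=\frac{|T|^2}w+(R-2K)w\ge\frac1{\rho^2}\left(\frac{|\grad q|^2}q+Rq\right)-2Kw.
\end{equation}

Next we deal with critical points. Bochner's formula gives $\lap\sqrt{w^2+\eps}\ge-|\Ric|\,w$, and so $\lap w\ge-|\Ric|\,w$ as distributions. Also $|\div(w\grad u/u)|\le Cw$ locally. Thus $\div X$ is a signed Radon measure, locally bounded below by $-Cw\,dv_g$. Let $Z$ be the union of the singular level sets of $u$, a closed subset of $\R^3-\{y\}$. Sard's theorem and the co-area formula give $\int_Zw\,dv_g=0$. So the measure $\div X$ is non-negative on $Z$, and $q=0$ almost everywhere on $Z$.

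Each regular level set $\{u=s\}$ is a connected closed surface. Indeed, by the maximum principle, every component of $\{u>s\}$ contains the pole and every component of $\{u<s\}$ is unbounded. Both sets are therefore connected, whereas a disconnected closed surface would cut $\R^3$ into at least three pieces. By Gauss--Bonnet, $\int_{\{u=s\}}K\,da\le4\pi$.

Now discard $Z$, apply the co-area formula to $\zeta(\rho^2)\div X$ on its complement, and use \eqref{pointwise} on each regular level set. We obtain
\[
2\int\zeta(\rho^2)\div X\ge\int\frac{\zeta(\rho^2)}{\rho^2}\left(\frac{|\grad q|^2}q+Rq\right)dv_g-8\pi\int_0^\infty\zeta(s^{-2})\,ds.
\]
Two integrations by parts, using $\lap u=0$, turn the left side into
\[
4\int\zeta'(\rho^2)\,\la\grad u,\grad(w/u^3)\ra\,dv_g=8\int\zeta''(\rho^2)\,q^3\,dv_g .
\]
For the last term on the right, \eqref{flux} gives
\[
-8\pi\int_0^\infty\zeta(s^{-2})\,ds=-4\pi\int_0^\infty\zeta(\sigma)\sigma^{-3/2}\,d\sigma=16\pi\int_0^\infty\zeta''(\sigma)\sqrt\sigma\,d\sigma=8\int\zeta''(\rho^2)\,q^2\,dv_g.
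\]
The proposition follows.
\end{proof}

\end{document}
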